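\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{Sharp bounds for the complexity of planar and spherical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an error linear in $n$, how many singular moves may be needed to join two regularly homotopic curves with at most $n$ crossings. The answer is $\frac32n^2+O(n)$ on the sphere, and $\frac38(n+|\omega|)(3n-|\omega|)+O(n)$ in the plane, uniformly in the Whitney number $\omega$. We also find the exact number of moves needed, in the worst case, to bring such a curve to the standard curve of its class.
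\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A generic regular homotopy of a closed curve in $\R^2$ or $S^2$ passes through finitely many self-tangencies and triple points. Counting these events makes each regular homotopy class into a metric space. Nowik \cite{n} proved that the curves with at most $n$ crossings in a given class form a set whose diameter is of order $n^2$. His lower bound has leading term $\frac1{12}n^2$, and his upper bounds have leading terms $3n^2$ in the plane and $\frac92n^2$ on the sphere.

We close this gap. On the sphere the diameter is $\frac32n^2+O(n)$. In the plane it is $\frac98n^2+O(n)$ for each fixed Whitney number, and we obtain a formula with linear error that remains valid when the Whitney number grows with $n$. For the largest distance from the standard curve of the class we obtain an exact formula, valid for all $n$.

The lower bounds follow quickly from known properties of Arnold's invariants \cite{a1}, and the new part of this work is the matching upper bounds. These come from an algorithm which combines the sliding of curls used in \cite{n} with the contraction of loops used by Chang and Erickson \cite{ce}. Our algorithm leaves curls where they are created, lets them grow into trees, and moves them only when they are in the way. For the planar diameter we run two versions of it side by side and estimate the sum of their lengths.

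Section \ref{state} contains the definitions and the two theorems. The algorithm is described in Section \ref{up}, and the further argument needed for the planar diameter is given in Section \ref{plane}. The lower bounds are derived in Section \ref{low}. In Section \ref{con} we assemble the proofs and discuss related work.

\section{Definitions and statement of results}\label{state}

We use the terminology of \cite{n}. By a \emph{curve} we mean an immersion of the oriented circle into $\R^2$ or $S^2$ whose multiple points are all transverse double points, called \emph{crossings}. Curves are considered up to ambient isotopy. There are two \emph{basic moves}, or simply \emph{moves}. A \emph{$J$ move} is the passage through a self-tangency, and it either creates or removes two crossings. An \emph{$S$ move} is the passage of a strand over a crossing of two other strands.

The Whitney number $\omega$ of a planar curve is the rotation number of its tangent vector. For a spherical curve, $\omega\in\{0,1\}$ is the parity of the rotation number of a stereographic projection. In both cases $\omega$ classifies curves up to regular homotopy \cite{w,n}. The standard curve $\delta_0$ is the figure eight. For $\omega\ne0$, the standard curve $\delta_\omega$ is a circle with $|\omega|-1$ small curls on its inner side, oriented so as to have Whitney number $\omega$. On the sphere we use $\delta_0$ and $\delta_1$.

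\begin{dfn}
The \emph{distance} $d(c,c')$ between regularly homotopic curves is the length of a shortest sequence of moves joining them. We write $B^\omega_n$ for the set of planar, or of spherical, curves having Whitney number $\omega$ and at most $n$ crossings, and $\diam B^\omega_n$ for the largest distance between two of its members.
\end{dfn}

Throughout, $m=\bigl||\omega|-1\bigr|$ is the number of crossings of $\delta_\omega$. Any curve with Whitney number $\omega$ has at least $m$ crossings, and their number has the parity of $m$ (see \cite{n}). So nothing is lost by assuming that $n\ge m$ and $n\equiv m \pmod 2$, and we call such $n$ \emph{admissible}.

\begin{thm}\label{t1}
Let $n$ be admissible for $\omega$.
\begin{enumerate}
\item For spherical curves,
$$\tfrac32n^2-\tfrac32n\ \le\ \diam B^\omega_n\ \le\ \tfrac32n^2+n .$$
\item For planar curves,
$$\Bigl|\,\diam B^\omega_n-\tfrac38\bigl(n+1+|\omega|\bigr)\bigl(3n+3-|\omega|\bigr)\Bigr|\ \le\ 6n+14 .$$
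\end{enumerate}
\end{thm}

\begin{thm}\label{t2}
Let $n$ be admissible for $\omega$. Then, for planar as well as for spherical curves,
$$\max_{c\in B^\omega_n}d(c,\delta_\omega)=\tfrac14\bigl(3n^2+2n+3m^2-8m\bigr).$$
\end{thm}

Reflection preserves distances and reverses the sign of the planar Whitney number, so it suffices to prove the theorems for $\omega\ge0$. We then put
\begin{equation}\label{PQ}
P=\tfrac12(n+1+\omega),\qquad Q=\tfrac12(n+1-\omega).
\end{equation}
These are integers with $P\ge1$ and $0\le Q\le P$, and the main term in Theorem \ref{t1}(2) equals $\frac32P(P+2Q)$.

\section{Upper bound}\label{up}

In this section we bound $d(c,\delta_\omega)$. We work in the plane, and turn to the sphere at the end.

A \emph{based} curve is a planar curve with a base point which is not a crossing and which lies on the boundary of the unbounded region. Fix a ray from the base point to infinity in that region. The moves below take place away from this ray. The crossings and the base point cut the curve into \emph{edges}.

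A \emph{1-gon} is a subarc which starts and ends at the same crossing, its \emph{corner}, and is otherwise embedded. A \emph{2-gon} is a simple closed curve formed by two subarcs joining two crossings. In both cases we require that the subarcs avoid the base point, and that the corners be convex, that is, the strands continue from each corner to the outside. A 1-gon or 2-gon is \emph{empty} if the curve does not meet its interior. The following lemma is from \cite[Section 3]{n}.

\begin{lemma}\label{1g}
A based curve with at least one crossing has a 1-gon such that every arc of the curve passing through its interior is embedded.
\end{lemma}

\begin{proof}
Travel from the base point until some point is visited for the second time. This closes a simple loop. The path leading to the loop starts outside it and does not cross it, so the corner is convex. Thus 1-gons exist, and we take one whose interior is minimal under inclusion. If an arc through its interior were not embedded, the same argument, started at an endpoint of this arc, would produce a smaller 1-gon.
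\end{proof}

The next lemma is a form of the loop contraction of \cite{ce}, with the count of moves that we need.

\begin{lemma}\label{sweep}
Let $\Delta$ be a disc bounded by an embedded subarc $\alpha$ of a curve and by another arc $\beta$. Suppose that the curve passes through the interior of $\Delta$ in $k$ immersed arcs with both ends on $\alpha$, and in at most one further arc, which joins $\alpha$ to $\beta$. If there are $t$ crossings in the interior of $\Delta$, then $\alpha$ can be moved to $\beta$ by $3t+k$ moves, with the rest of the curve fixed.
\end{lemma}

\begin{proof}
If $t=0$, the arcs are disjoint and embedded. We remove the $k$ arcs with both ends on $\alpha$ from $\Delta$, innermost first, by one $J$ move each, and finish by an isotopy. If $t>0$, choose an arc containing a crossing, and follow it from $\alpha$ to its first crossing $v$. Push a thin finger of $\alpha$ along this segment and just past $v$. This takes one $J$ move and one $S$ move. The disc that remains satisfies the hypotheses with $t-1$ and $k+1$, and $2+3(t-1)+(k+1)=3t+k$.
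\end{proof}

Suppose that a small disc meets the curve in a single immersed arc with $t$ crossings. By the case $k=0$ of the lemma, we can \emph{slide} the contents of the disc along the curve through the next or the previous crossing, using $3t$ moves. For $t=1$ this is the $Z$ move of \cite{n}.

A \emph{curl} is a small empty 1-gon. It is \emph{positive} if it lies on the left of its strand, so that its loop runs counterclockwise, and \emph{negative} otherwise. A \emph{positive tree} is defined recursively: it is a positive curl, on whose loop a finite, possibly empty, sequence of positive trees has been inserted in disjoint small discs. The crossing of the curl is the \emph{root}, and the inserted trees are its \emph{children}. \emph{Negative trees} are defined in the same way from negative curls. The \emph{size} $|T|$ of a tree is its number of crossings. These crossings are the vertices of a rooted tree in the usual sense, and the \emph{area} of $T$ is the number of pairs consisting of a vertex and one of its proper ancestors. A tree in which each vertex has at most one child is a \emph{spiral}. The area of a tree of size $t$ is at most $\binom t2$, with equality for a spiral.

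Suppose that the loop of a curl carries exactly one tree $T$, whose sign is opposite to that of the curl. Then $T$ lies outside the loop, and the inside of the loop is an empty 2-gon whose corners are the crossing of the curl and the root of $T$. One $J$ move removes these two crossings and leaves the children of $T$, in their original order, on an embedded arc. In particular, two consecutive curls of opposite signs can be \emph{cancelled} in four moves, by first sliding one onto the loop of the other. Reversing this, such a pair can be created in four moves, in either order.

\begin{dfn}
A \emph{decorated curve} $c$ is a curve presented as a based curve, called its \emph{core}, with trees inserted in disjoint small discs on the edges of the core. We write $\area(c)$ for the sum of the areas of these trees.
\end{dfn}

Every based curve is a decorated curve with no trees. When we say that a 1-gon or 2-gon of the core is empty, we disregard the trees.

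Put $\varphi(n)=\frac14(3n^2+2n)$. A sequence of moves leading from a curve with $n$ crossings to a curve with $n-2k$ crossings, $k\ge0$, will be called \emph{economical} if its length is at most
$$\varphi(n)-\varphi(n-2k)=k(3n-3k+1).$$
For $k=1$ this allows $3n-2$ moves. A concatenation of economical sequences is economical. We now describe five economical procedures. In each of them $n$ denotes the current number of crossings, including those of the trees.

\medskip
\noindent\textbf{Procedure A.} Suppose that the core has an empty 1-gon, and that all trees on it, if there are any, have the same sign as the 1-gon. We remove the 1-gon from the core and regard it as the root of a new tree, whose children are these trees. No moves are made.

\medskip
\noindent\textbf{Procedure B.} Suppose that an empty 1-gon of the core carries a tree $T$ of the opposite sign. Let $a$ and $b$ be the total sizes of the positive and of the negative trees on the 1-gon. Slide the trees preceding $T$ backward through the corner, and those following $T$ forward through the corner. Then remove the corner and the root of $T$ by a $J$ move. This takes $3(a+b-|T|)+1\le 3(n-2)+1$ moves.

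\medskip
\noindent\textbf{Procedure C.} Suppose that the core has an empty 2-gon. Slide the trees on each of its sides forward through a corner, and remove the 2-gon by a $J$ move. This takes at most $3(n-2)+1$ moves.

\medskip
\noindent\textbf{Procedure D.} Let $G$ be a 1-gon of the core whose interior is crossed by $k\ge1$ arcs of the core. Let $x_1,\dots,x_{2k}$ be the ends of these arcs, in their order along $G$. We use the following notation.
\begin{itemize}
\item $a,b$ are the total sizes of the positive and of the negative trees on $G$.
\item $a_j,b_j$ are the same totals for the part of $G$ preceding $x_j$.
\item $a^\circ,b^\circ$ are the same totals for the $k$ arcs.
\item $\nu$ is the number of crossings of the core in the interior of $G$.
\end{itemize}
Choose an index $i$. Slide the trees lying on $G$ between $x_1$ and $x_i$ backward past $x_1$, and those between $x_i$ and $x_{2k}$ forward past $x_{2k}$, keeping their order. With $g_j=a_j+b_j$, the total size that passes through $x_j$ is $|g_j-g_i|$. For any real numbers $y_j$, the function $y\mapsto\sum_j|y_j-y|$ attains its minimum at one of the $y_j$. So we can, and do, choose $i$ so that the sliding takes at most
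\begin{equation}\label{slide}
3\sum_{j=1}^{2k}\Bigl|a_j+b_j-\frac{a+b}2\Bigr|
\end{equation}
moves, which is at most $3k(a+b)$.

Let $\alpha$ be the part of $G$ from just before $x_1$ to just after $x_{2k}$. It now carries no trees. Let $\beta$ be an arc with the same ends which runs inside $G$ close to the remainder of $G$, avoiding the trees. By Lemma \ref{sweep} we move $\alpha$ to $\beta$ in $3(\nu+a^\circ+b^\circ)+k$ moves. This removes the crossings $x_1,\dots,x_{2k}$ and turns $G$ into an empty 1-gon of the core. Since $a+b+\nu+a^\circ+b^\circ\le n-2k-1$, the whole procedure takes at most $3k(n-2k-1)+k$ moves, and so it is economical.

\medskip
\noindent\textbf{Procedure E.} Suppose that the core is embedded, and that a tree $T$ is followed on it by a tree $T'$ of the opposite sign. (The base point can now be shifted freely along the core, so only the cyclic order matters.) Let the last leaf of $T$ have $h$ proper ancestors, and the first leaf of $T'$ have $h'$. Slide the former leaf forward through $h$ crossings, and the latter backward through $h'$ crossings. They become consecutive curls on the core, and we cancel them. This takes $3(h+h')+4$ moves and lowers the area by $h+h'$. Since $h+h'\le|T|+|T'|-2$, we use at most $3n-2$ moves.

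\medskip
\emph{Step 1} of the algorithm starts with a based curve with no trees, and repeats the following as long as the core has crossings. If the core has an empty 1-gon, apply Procedure A or B. Otherwise, if it has an empty 2-gon, apply Procedure C. Otherwise apply Procedure D to a 1-gon given by Lemma \ref{1g}. Each application removes crossings from the core, so Step 1 ends with an embedded core.

\begin{lemma}\label{area}
Let $c$ be a decorated curve with embedded core.
\begin{enumerate}
\item In $3\area(c)$ moves, every tree $T$ of $c$ can be replaced by $|T|$ consecutive curls of the same sign.
\item Suppose that the positive trees are consecutive on the core and have total size $p$, and that the negative trees have total size $q$. In $3\bigl(\binom p2+\binom q2-\area(c)\bigr)$ moves, the trees can be replaced by a positive spiral of size $p$ and a negative spiral of size $q$.
\end{enumerate}
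\end{lemma}

\begin{proof}
(1) If the root of a tree on the core has children, slide its last child $T$ forward through the root. This takes $3|T|$ moves and lowers the area by $|T|$. Repeat until the area is zero.

(2) Suppose that $T'$ and $T$ are consecutive trees of the same sign on the core, or consecutive children of one vertex. Slide $T$ backward through the root of $T'$, so that it becomes the last child of that root. This takes $3|T|$ moves and raises the area by $|T|$. When no such pair is left we have the two spirals, and the area is $\binom p2+\binom q2$.
\end{proof}

\begin{lemma}\label{rad}
If $c$ is a planar or spherical curve in $B^\omega_n$, then
$$d(c,\delta_\omega)\le\varphi(n)-\varphi(m)+3\tbinom m2=\tfrac14(3n^2+2n+3m^2-8m).$$
\end{lemma}

\begin{proof}
A spherical curve is made planar by deleting a point of its complement. Choose a base point, perform Step 1, and then apply Procedure E as long as possible. We arrive economically at a circle carrying trees $T_1,\dots,T_r$, all on the same side. Let $n'$ be their total size, and let $U$ be the region on the other side of the circle.

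Suppose that $n'\ge2$ and that $U$ is a disc; on the sphere the latter always holds. The corners of $U$ are the roots of the trees. If $r\ge2$, slide $T_3,\dots,T_r$ backward through the root of $T_2$, using at most $3(n'-2)$ moves. If $r=1$, slide the last leaf of $T_1$ onto the circle, using at most $3(n'-1)$ moves. In either case $U$ becomes an empty 2-gon, and we remove it by a $J$ move. We have used at most $3n'-2$ moves, so this is economical. We then start again with the new curve.

The process stops in one of two situations. If $n'\le1$, the curve is $\delta_\omega$. Otherwise we are in the plane and all trees lie inside the circle, and then Lemma \ref{area}(1) leads to $\delta_\omega$ in at most $3\binom{n'}2$ moves. In both situations $n'=m$, so the economical part has length at most $\varphi(n)-\varphi(m)$.
\end{proof}

\section{Upper bound for the planar diameter}\label{plane}

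On the sphere, Lemma \ref{rad} and the triangle inequality give the upper bound of Theorem \ref{t1}. In the plane they give too large a leading term. We will join two planar curves by two routes, one through a curve with only curls and one through a curve with two spirals, and bound the sum of their lengths.

Let $v$ be a crossing of a based curve. Put $\e(v)=1$ if the tangent vectors at the second and at the first visit to $v$, in this order, form a positive basis, and $\e(v)=-1$ otherwise. All crossings of a tree have the sign of the tree. In this section $\omega\ge0$, and we consider based curves for which the unbounded region lies on the \emph{left} at the base point. If such a curve has $p$ positive and $q$ negative crossings, then Whitney's formula \cite{w} reads $\omega=p-q-1$. So
$$p=w+q,\qquad\text{where } w=\omega+1>0 .$$
In particular, a procedure which removes $2k$ crossings lowers each of $p$ and $q$ by $k$. Define
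$$R(q)=\binom{w+q}2+\binom q2,\qquad N(q)=\sum_{i=1}^q(w+i).$$
Then $N(q)-N(q-1)=p$ and $R(q)-R(q-1)=p+q-2$. The second identity shows that an economical sequence which lowers $q$ to $q'$ has length at most
\begin{equation}\label{econ}
3\bigl(R(q)-R(q')\bigr)+4(q-q').
\end{equation}

The \emph{word} of a decorated curve is the cyclic word in the letters $+,-$ obtained by going around the core and writing, for each tree $T$, its sign $|T|$ times. A \emph{block} of a cyclic word is a maximal run of equal letters. A \emph{subword} is a cyclic word obtained by deleting any set of letters. Let $\sigma$ be the largest length of a subword having at most two blocks. We will use the following immediate property: for any subarc of the core, the total size of the trees of one sign on the subarc, plus the total size of the trees of one sign off it, is at most $\sigma$. The two signs may be equal or different.

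\begin{lemma}\label{word}
A cyclic word of length $\ell$ with more than two blocks has two adjacent blocks of total length at most $\ell/2$, such that deleting one letter from each of them lowers $\sigma$ by at most one.
\end{lemma}

\begin{proof}
Fix a longest subword $W$ with at most two blocks. By maximality it is a union of whole blocks of the given word. Call a pair of adjacent blocks \emph{good} if they are not both in $W$. It suffices to find a good pair of total length at most $\ell/2$.

A pair which is not good produces a change of sign in $W$, so there are at most two such pairs. If there are six or more blocks, there are therefore at least four good pairs. Two of them are disjoint, and we take the shorter of these two. If there are four blocks, then any three of them form a subword with two blocks, so $W$ omits only a shortest block. Let the lengths be $\ell_1,\dots,\ell_4$ in cyclic order, the fourth block being the omitted one. Then
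$\ell_4+\min(\ell_1,\ell_3)\le\frac12(\ell_2+\ell_4)+\frac12(\ell_1+\ell_3)=\ell/2$.
\end{proof}

The algorithm of this section consists of Step 1, followed by \emph{Step 2}: as long as the word has more than two blocks, apply Procedure E at the junction of two blocks given by Lemma \ref{word}. The result is a clockwise circle on which the positive trees are consecutive. We call such a decorated curve \emph{terminal}.

The \emph{flattening} $c^\flat$ of a decorated curve $c$ is defined as follows. It has the same core as $c$. On an edge where the positive and negative trees of $c$ have total sizes $a$ and $b$, it has $|a-b|$ curls, with the sign of $a-b$. At the start of the algorithm $c^\flat=c$. At the end $c^\flat$ is a clockwise circle with $w$ positive curls, which we denote by $O$.

Whenever a procedure takes $c$ to $\hat c$, we pass from $c^\flat$ to $\hat c^{\,\flat}$ by a \emph{companion} sequence of moves. In the companion, two curls of opposite signs are cancelled as soon as they become consecutive on an edge of the core. Its other moves are as follows.
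\begin{itemize}
\item For A and B, slide the curls on the 1-gon off through its corner, and regard the 1-gon as a curl.
\item For C, slide the curls on both sides forward through the corners, and remove the 2-gon.
\item For D, proceed as for $c$, with a separately chosen index $i$. The curls are moved one edge at a time, beginning next to $x_i$, with the cancellations made at each stage. So $|f_j-f_i|$ curls pass through $x_j$, where $f_j=a_j-b_j$. We choose $i$ so that the sliding takes at most
\begin{equation}\label{slideflat}
3\sum_{j=1}^{2k}\Bigl|a_j-b_j-\frac{a-b}2\Bigr|
\end{equation}
moves. Moving $\alpha$ to $\beta$ then takes at most $3(\nu+a^\circ+b^\circ)+k$ moves. Since $G$ becomes a single edge of the core, the result is $\hat c^{\,\flat}$ whichever index was chosen.
\item For E, no moves are needed.
\end{itemize}

\begin{lemma}\label{step}
Consider one application of a procedure in the algorithm, taking $c$ to $\hat c$ and lowering $q$ by $k\ge0$. Let $K$ be its number of moves, and $F$ the number of moves of its companion apart from cancellations. Put
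$$L=K+F+3\area(c)-3\area(\hat c),$$
and let $u$ and $\hat u$ be the values of $\sigma-p$ for $c$ and $\hat c$.
\begin{enumerate}
\item For Procedures A, B, E we have $\hat u\ge u$ and $L\le6\bigl(N(q)-N(q-k)\bigr)$.
\item For Procedures C, D we have $\hat u>u$ and $L\le6\bigl(N(q)-N(q-k)\bigr)+6\hat u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbols $p,q,\sigma$ refer to $c$. Note that $N(q)-N(q-k)=\sum_{j=0}^{k-1}(p-j)$.

\emph{Procedure A.} Here $k=0$ and a letter is inserted into the word, so $\hat u\ge u$. If the trees on the 1-gon have total size $t$, then $K=0$, $F=3t$, and the area rises by $t$. So $L=0$.

\emph{Procedure B.} Here $k=1$ and one letter is deleted from the word, so $\hat u\ge u$. The area drops by $|T|-1$. Hence
$$L=3(a+b-|T|)+1+3|a-b|+3(|T|-1)=6\max(a,b)-2\le6p .$$

\emph{Procedure E.} Here $k=1$, and $\hat u\ge u$ by Lemma \ref{word}. The same lemma gives $|T|+|T'|\le\frac12(p+q)\le p$. Hence $L=6(h+h')+4\le6(p-2)+4\le 6p$.

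Procedures C and D change neither the word nor the area. So for them $L=K+F$, and $\hat u=\sigma-(p-k)>u$.

\emph{Procedure C.} Let $(a',b')$ and $(a'',b'')$ be the total sizes of the positive and negative trees on the two sides of the 2-gon. Since $a'+b'+|a'-b'|=2\max(a',b')$, and likewise for the second side,
$$L=6\max(a',b')+6\max(a'',b'')+2\le6\sigma+2\le6p+6\hat u .$$

\emph{Procedure D.} The $k$ arcs of the core inside $G$ are embedded, and the core has no empty 2-gon. A single arc would cut an empty 2-gon off $G$, so $k\ge2$. If $k=2$ then $\nu\le1$. Indeed, otherwise a piece of the second arc between consecutive crossings would bound a disc together with a piece of the first arc, and an innermost such disc would be an empty 2-gon.

Among the $\nu$ crossings, let $\nu_+$ be positive and $\nu_-$ negative, and put $\rho=\min(\nu_+,\nu_-)$. Of any two of the arcs, one is traversed entirely before the other. So the sum of $\e$ over their common crossings is, up to sign, their algebraic intersection number in a disc, which is $0$ or $\pm1$. Therefore $|\nu_+-\nu_-|\le\binom k2$, and $\nu\le2\rho+\binom k2$. Since $\rho=0$ when $k=2$, we have in all cases
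\begin{equation}\label{nu}
\nu\le(k-1)\rho+\tbinom k2 .
\end{equation}

Put $H=\max(a,b)$. Apply the identity $|x+y|+|x-y|=2\max(|x|,|y|)$ to $x=a_j-\frac a2$ and $y=b_j-\frac b2$. It shows that the $j$th terms of the sums in \eqref{slide} and \eqref{slideflat} add up to at most $H$. Thus
\begin{equation}\label{LD}
L\le6\,(kH+a^\circ+b^\circ+\nu)+2k .
\end{equation}
The crossings of the trees, and the $\nu$ crossings inside $G$, survive in $\hat c$ with their signs. As $\hat c$ has $p-k$ positive and $q-k<p-k$ negative crossings, both $a+a^\circ$ and $b+b^\circ$ are at most $p-k-\rho$. Moreover both $a+b^\circ$ and $b+a^\circ$ are at most $\sigma$, because $G$ is a subarc of the core. If $H=a$ we get
$$kH+a^\circ+b^\circ=(a+b^\circ)+(a+a^\circ)+(k-2)a\le\sigma+(k-1)(p-k-\rho),$$
and if $H=b$ the same bound follows by exchanging the letters. Adding \eqref{nu},
$$kH+a^\circ+b^\circ+\nu\le\hat u+k(p-k)+\tbinom k2=\hat u+\sum_{j=0}^{k-1}(p-j)-k .$$
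Together with \eqref{LD}, this proves the claim.
\end{proof}

\begin{cor}\label{sum}
Suppose that the algorithm takes a curve $c$ with $q$ negative crossings to the terminal curve $X$. Then
$$d(c,X)+d(c,O)\le 3\area(X)+6N(q)+4q .$$
\end{cor}

\begin{proof}
Let $X$ have $q'$ negative crossings. Its word has one letter for each crossing and at most two blocks, so the final value of $\sigma-p$ is $q'$. By Lemma \ref{step}, the values $\hat u$ arising from Procedures C and D are distinct integers not exceeding $q'$. Their sum is therefore at most $1+2+\dots+q'\le N(q')$. Hence the sum of $L$ over the whole algorithm is at most $6\bigl(N(q)-N(q')\bigr)+6N(q')=6N(q)$. The initial area is zero, so
$$\textstyle\sum K+\sum F\le3\area(X)+6N(q).$$
Along the companion sequences the number of crossings falls from $w+2q$ to $w$. Each cancellation lowers it by two, and none of the other operations, once completed, has raised it. So there are at most $q$ cancellations, and they take at most $4q$ moves.
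\end{proof}

\begin{lemma}\label{pl}
For planar curves, with $P,Q$ as in \eqref{PQ},
$$\diam B^\omega_n\le\tfrac32(P+1)(P+2Q)+6Q+8 .$$
\end{lemma}

\begin{proof}
Take two curves in $B^\omega_n$ and choose base points. If the unbounded region lies on the right at a base point, create a pair of opposite curls next to it, and move the base point to the loop of the negative one. The unbounded region then lies on the left. So after at most 8 moves we have based curves $c_1,c_2$ of the kind considered above. Each has at most $n+2=w+2Q$ crossings, and hence at most $Q$ negative crossings.

Let the algorithm take $c_i$ to the terminal curve $X_i$, having $q_i$ negative crossings. We may assume that $q_2\le q_1$. By \eqref{econ},
\begin{equation}\label{first}
d(c_1,X_1)\le3\bigl(R(Q)-R(q_1)\bigr)+4(Q-q_1).
\end{equation}

Let $Y$ be a clockwise circle carrying a positive spiral of size $w+q_1$ and a negative spiral of size $q_1$. Lemma \ref{area} gives
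\begin{align*}
d(X_1,O)&\le3\area(X_1)+4q_1,\\
d(X_1,Y)&\le3R(q_1)-3\area(X_1),\\
d(X_2,Y)&\le3R(q_1)-3\area(X_2)+4(q_1-q_2).
\end{align*}
For the first line we finish by cancelling $q_1$ pairs of curls. For the third we begin by creating $q_1-q_2$ pairs of curls, each directly after the last positive tree and with the positive curl first, so that the positive trees remain consecutive.

We can go from $X_1$ to $c_2$ through $O$, or through $Y$ and $X_2$. Adding the lengths of the two routes, and applying Corollary \ref{sum} to $c_2$, we find that both areas cancel:
\begin{align*}
2\,d(X_1,c_2)&\le d(X_1,O)+d(X_1,Y)+d(Y,X_2)+\bigl(d(X_2,c_2)+d(O,c_2)\bigr)\\
&\le6R(q_1)+8q_1+6N(Q)+4Q .
\end{align*}
With \eqref{first}, this yields $d(c_1,c_2)\le3R(Q)+3N(Q)+6Q$. Finally $w+Q=P+1$, so
$$R(Q)+N(Q)=\tbinom{P+1}2+(P+1)Q=\tfrac12(P+1)(P+2Q).\qedhere$$
\end{proof}

\section{Lower bound}\label{low}

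We use Arnold's integer invariants $\St$, $J^+$, $J^-$ of planar curves, through the following known facts. A curve is \emph{tree-like} if no two of its crossings $v,v'$ are visited in the cyclic order $v,v',v,v'$.

\begin{enumerate}
\item[(i)] An $S$ move changes $\St$ by $\pm1$ and preserves $J^+$ and $J^-$. A $J$ move preserves $\St$ and one of $J^+,J^-$, and changes the other by $\pm2$. The difference $J^+-J^-$ is the number of crossings (Arnold \cite{a1}).
\item[(ii)] For a tree-like curve, $J^++2\St=0$ (Aicardi \cite{ai}).
\item[(iii)] For a based curve, $\St=\sum_v\e(v)\ind(v)$. Here $v$ runs over the crossings, and $\ind(v)$ is the mean of the winding numbers of the curve around the four regions at $v$ (Shumakovich \cite{s}).
\item[(iv)] The numbers $\St-\omega^2/4$ and $J^\pm+\omega^2/2$, where $\omega$ is the planar Whitney number, are the same for all stereographic projections of a spherical curve (see \cite{a2,p}).
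\end{enumerate}

\begin{lemma}\label{arn}
Let $c,c'$ be tree-like planar curves with the same Whitney number, having $n\ge n'$ crossings respectively. Suppose that $s=\St(c)-\St(c')\ge0$. Then
$$d(c,c')\ge3s+\tfrac12(n-n'),$$
whether the distance is measured in the plane or on the sphere.
\end{lemma}

\begin{proof}
By (i), the planar distance is at least $|\Delta\St|+\frac12|\Delta J^+|+\frac12|\Delta J^-|$, where $\Delta$ denotes the difference of the values on $c$ and $c'$. By (i) and (ii), $\Delta J^+=-2s$ and $\Delta J^-=-2s-(n-n')$. This gives the planar statement.

A move on the sphere is a planar move in a suitable projection, so the three spherical invariants in (iv) change under moves as described in (i). Since $c$ and $c'$ have the same planar Whitney number, the differences of these invariants are again $\Delta\St$ and $\Delta J^\pm$.
\end{proof}

Let $\omega\ge0$, let $n$ be admissible, and let $P,Q$ be as in \eqref{PQ}. Start with a counterclockwise circle, containing the base point and carrying a negative spiral of size $Q$. Let $c^+_{\omega,n}$ be obtained by adding a positive spiral of size $P-1$ on the circle. Let $c^-_{\omega,n}$ be obtained by adding instead $P-1$ positive curls on the innermost loop of the negative spiral, or on the circle itself if $Q=0$. Both curves are tree-like, with $P+Q-1=n$ crossings and Whitney number $P-Q=\omega$.

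The crossings of the negative spiral have indices $0,-1,\dots,-(Q-1)$. Those of the positive spiral have indices $1,\dots,P-1$. The crossing of each added curl in $c^-_{\omega,n}$ has index $1-Q$. So by (iii),
$$\St(c^+_{\omega,n})=\tbinom Q2+\tbinom P2=\tfrac14(n^2+\omega^2-1),\qquad
\St(c^-_{\omega,n})=\tbinom Q2-(P-1)(Q-1).$$
Similarly $\St(\delta_0)=0$, and $\St(\delta_\omega)=\omega-1$ for $\omega\ge1$. In both cases
$\St(c^+_{\omega,n})-\St(\delta_\omega)=\frac14(n^2+m^2-2m)$. Lemma \ref{arn} now gives, in the plane and on the sphere,
\begin{align}
d(c^+_{\omega,n},\delta_\omega)&\ge\tfrac14(3n^2+2n+3m^2-8m),\label{l1}\\
d(c^+_{\omega,n},c^-_{\omega,n})&\ge\tfrac32(P-1)(P+2Q-2).\label{l2}
\end{align}

\section{Concluding remarks}\label{con}

We begin by putting the bounds together. Theorem \ref{t2} is the combination of Lemma \ref{rad} and \eqref{l1}.

On the sphere $m\le1$, so Theorem \ref{t2} gives $\diam B^\omega_n\le2\varphi(n)=\frac32n^2+n$. For admissible $n$, the curves $c^\pm_{n+1,n}$, viewed on the sphere, belong to $B^\omega_n$. For them $P=n+1$ and $Q=0$, so by \eqref{l2} their distance is at least $\frac32n(n-1)$. This proves Theorem \ref{t1}(1).

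In the plane, \eqref{l2} and Lemma \ref{pl} give
$$-\tfrac92P-3Q+3\ \le\ \diam B^\omega_n-\tfrac32P(P+2Q)\ \le\ \tfrac32P+9Q+8 .$$
Since $P+Q=n+1$ and $Q\le\frac12(n+1)$, both ends are at most $6n+14$ in absolute value. This proves Theorem \ref{t1}(2).

Next we compare with earlier work. The algorithm of \cite{n} reaches $\delta_\omega$ within $\frac32n^2+O(n)$ moves in the plane and $\frac94n^2+O(n)$ moves on the sphere. By Theorem \ref{t2}, the optimum for fixed $\omega$ is $\frac34n^2+O(n)$ in both cases. The lower bound in \cite{n} uses a different invariant of order one. Arnold's invariants have been used before to count moves, for instance in \cite{hhsy} and \cite{ce}. Curves made of nested loops, as in Section \ref{low}, appear in Arnold's conjectures \cite{a1} on the extreme values of his invariants, which were treated by Viro \cite{v} and Shumakovich \cite{s}. We claim no novelty for the method of Section \ref{low}. Our theorems show that in the worst case these three invariants account for the whole distance to $\delta_\omega$, and for the diameter up to a linear term.

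If the creation and deletion of a curl is also allowed as a move, the order of growth is different. Chang and Erickson \cite{ce} proved that $\Theta(n^{3/2})$ moves are then needed in the worst case to make a planar curve embedded.

Finally, two questions remain open. The first is the exact value of the diameter, which Theorem \ref{t1} determines only up to a linear term. The second concerns the intermediate curves. Those in \cite{n} have at most $n+2$ crossings. Ours need not, since Lemma \ref{sweep} temporarily adds up to two crossings for each crossing that is swept over. We do not know whether the upper bounds of Theorems \ref{t1} and \ref{t2} can be achieved within $B^\omega_{n+2}$.

\end{document}
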